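\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\OA}{\mathcal{O}^{\mathsf{A}}}
\newcommand{\hOA}{\widehat{\mathcal{O}}^{\mathsf{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

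\title[The $\overline{\partial}$-equation and rational singularities]{Sobolev Regularity of the $\overline{\partial}$-equation and Rational Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\overline{\partial}$-problem on domains $\{|f|<|g|\}$ in $\mathbb{C}^n$, with $f$ and $g$ holomorphic. The boundary is swept out by a pencil of complex hypersurfaces. When these are reduced and the pencil is transversal along its base locus, we give a necessary and sufficient condition for solvability in $W^k$ without loss of derivatives. For $k=1$, the condition is that the hypersurfaces have rational singularities. For arbitrary pencils we solve the equation with a finite loss, whose rate is the multiplicity of the hypersurfaces, and this rate is sharp.
\end{abstract}
\maketitle

\section{Introduction}
The Hartogs triangle $\h=\{|z_1|<|z_2|<1\}$ is the standard test case for the $\dbar$-problem on a domain whose boundary is not a graph. Near its vertex it is the simplest singular member of the family of domains
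\[ \Omega=\{|f|<|g|\}, \]
where $f$ and $g$ are holomorphic functions of $n$ variables. The boundary of $\Omega$ is the union of the complex hypersurfaces $\{g=\sigma f\}$, $|\sigma|=1$, which we call its {\em leaves}. Every hypersurface singularity can occur on a leaf, already when $g=1$. In this article we ask when the $\dbar$-equation on $\Omega$ can be solved with $L^2$-Sobolev estimates up to the singular boundary.

On a smoothly bounded pseudoconvex domain, Kohn \cite{kohn} solved the equation in each space $W^k$ without loss. On $\h$ there are solutions without loss in H\"older spaces \cite{cc,mm}, although smooth data need not have a solution smooth up to the boundary. Chakrabarti and Shaw \cite{cs} estimated the canonical solution on $\h$ in weighted Sobolev spaces, and asked for a general technique that would apply to singular domains of this kind. Since then, Pan and Zhang \cite{pz} have obtained $W^{k,p}$ estimates on $\h$ for $p>4$, and Khanh and Nguyen \cite{kn} have obtained $L^p$ estimates on the rational Hartogs triangles. These results use explicit maps to product domains. Burchard, Flynn, Lu and Shaw \cite{bfls} showed that $\h$ is a chord-arc domain, and posed the problem of $W^1$ estimates on it. When $f$ and $g$ have no common zeros, Stein neighborhoods are available, and the method of Dufresnoy \cite{duf} gives solutions with some loss of derivatives. It does not decide whether a loss really occurs.

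We show that the answer is determined by the algebraic geometry of the leaves. For transversal pencils with reduced leaves, {\em $W^1$ estimates hold if and only if every leaf has rational singularities}, and there is a similar criterion for each $W^k$. The singularities need not be isolated. In $\cx^3$, for instance, $W^1$ estimates hold exactly when the singularities are of type $A$, $D$ or $E$. At an isolated singularity we also find the exact loss of derivatives. One consequence is that the metric geometry of the boundary cannot decide the question: the pseudoconvex cones $\{|z_1|<|z_2|\}$ and $\{\re z_1z_2<0\}$ are congruent, but $W^k$ estimates hold on the first for all $k\geq 1$, and on the second for no $k\geq1$.

The method is to work on the exterior of $\Omega$, which is also pseudoconvex. The duality between Sobolev estimates on a domain and weighted $L^2$ estimates on its complement is known from \cite{cls,shaw} and the papers cited there. Following an idea of Oka, we embed the exterior as a hypersurface in a product. The Ohsawa--Takegoshi theorem then gives a two-term resolution of a sheaf which contains its Bergman sheaf, in the spirit of \cite{ep}. Comparing the two sheaves leads to a condition on the volume of tubes around the leaves. Rational singularities are known to be relevant to the $\dbar$-equation on a singular variety itself (see \cite{alrsw,rup}); here they govern boundary regularity on an open subset of $\cx^n$.

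\section{Sobolev estimates}
Let $D$ be a domain in $\cx^n$, $n\geq 2$. Let $f,g\in\mathcal{O}(D)$ be such that $g/f$ is non-constant and the {\em base locus} $\Sigma=\{f=g=0\}$ is empty or of codimension two. Put
\[ \Omega=\{|f|<|g|\},\qquad X=\{|g|<|f|\},\qquad V_\sigma=\{g-\sigma f=0\}\quad(|\sigma|=1), \]
all taken in $D$, and assume that $\Omega$ and $X$ are non-empty. Their common boundary in $D$ is $b\Omega=\{|f|=|g|\}=\bigcup_\sigma V_\sigma$, a set of measure zero. We write $\delta(z)=\dist(z,\Omega)$.

The pencil is {\em transversal} if $df\wedge dg\neq0$ on $\Sigma$. This holds for the Hartogs triangle, and it holds vacuously for every domain $\{|f|<1\}$. The leaf $V_\sigma$ is {\em reduced} if $d(g-\sigma f)\neq 0$ on a dense subset of it. Its {\em multiplicity} at a point is the order of vanishing of $g-\sigma f$ there.

For an open set $G$, we let $W^k(G)$ be the space of restrictions to $G$ of elements of the $L^2$-Sobolev space $W^k(\cx^n)$, with the quotient norm. On an extension domain this is the usual space. Throughout, $m\geq k\geq1$ are integers.

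We call $\Omega$ {\em $(m,k)$-regular} if the following holds for all open sets $U'\Subset U\subset D$ with $U$ pseudoconvex, and all $q\geq1$: for each $\dbar$-closed $\alpha\in W^m_{0,q}(\Omega\cap U)$ there is a solution of $\dbar u=\alpha$ on $\Omega\cap U'$ with
\begin{equation}\label{eq-est}
\norm{u}_{W^k(\Omega\cap U')}\leq C\norm{\alpha}_{W^m(\Omega\cap U)},
\end{equation}
where $C$ is independent of $\alpha$. By the open mapping theorem, \eqref{eq-est} follows from the mere existence of solutions in $W^k$. Our main result is:

\begin{thm}\label{thm-main}
Suppose that the pencil is transversal and the leaves are reduced. For each $k\geq1$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Omega$ is $(k,k)$-regular.
\item For every $p\in b\Omega$, every neighborhood $U$ of $p$ and every $q\geq 1$, each $\dbar$-closed form in $W^k_{0,q}(\Omega\cap U)$ is $\dbar$ of a form in $W^k_{0,q-1}(\Omega\cap U')$, for some neighborhood $U'$ of $p$.
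\item For every $|\sigma|=1$, the function $|d(g-\sigma f)|^{-k}$ is locally square integrable on $V_\sigma$ with respect to surface measure.
\end{enumerate}
For $k=1$, these conditions hold if and only if every leaf has at most rational singularities.
\end{thm}

Recall that $V$ has {\em rational singularities} if it is normal and $R^i\pi_*\mathcal{O}=0$ for $i>0$, where $\pi$ is a resolution. A reduced hypersurface $\{P=0\}$ has this property exactly when the residue form $dz/dP$ pulls back to a holomorphic form on a resolution (see \cite[Proposition~9.3.48]{laz}). This means that $dz/dP$ is locally square integrable, which is (c) for $k=1$.

\begin{cor}\label{cor-ade}
Under the same hypotheses, if $k\geq n-1$, then $\Omega$ is $(k,k)$-regular if and only if all leaves are smooth. If $n=3$, then $\Omega$ is $(1,1)$-regular if and only if every singular point of every leaf is of type $A_r$, $D_r$, $E_6$, $E_7$ or $E_8$.
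\end{cor}
\begin{proof}
Near a singular point $p$ of $V_\sigma$ we have $|d(g-\sigma f)|\leq C|z-p|$, and $V_\sigma\cap B(p,r)$ has area at least $cr^{2n-2}$. For $k\geq n-1$, the integral of $|d(g-\sigma f)|^{-2k}$ over this set therefore does not tend to zero with $r$, and (c) fails. The second statement follows from the classification of rational singularities of surfaces in $\cx^3$ (see \cite{durfee}).
\end{proof}

The next result allows arbitrary base points and non-reduced leaves. Note that the multiplicities of the leaves are bounded on compact subsets of $D$.

\begin{thm}\label{thm-loss}
Suppose that the leaves have multiplicity at most $\mu$ at every point. Then $\Omega$ is $(\mu k+n+3,k)$-regular for every $k\geq1$. If the pencil is transversal, $\Omega$ is $(\mu k,k)$-regular.
\end{thm}

At isolated singularities we can find the loss exactly, and obtain estimates on a bounded domain without shrinking it. We say that the {\em tube condition} $T(m,k)$ holds at $p\in D$ if there are a neighborhood $G$ of $p$ and a constant $C$ such that
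\begin{equation}\label{eq-tube}
\int_{G\cap X\cap\{|g-\sigma f|<\eps|f|\}}\delta^{2m-2}|f|^{-2k}\,dV\leq C\eps^{2k}\qquad\text{for all }|\sigma|=1,\ \eps>0.
\end{equation}

\begin{thm}\label{thm-global}
Suppose that the pencil is transversal. Let $B\Subset D$ be a ball which meets $b\Omega$, and such that $0$ is a regular value of the restriction of $|f|^2-|g|^2$ to the sphere $bB$. Then the leaves have finitely many singular points in $B$, and the following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every $q\geq1$ and every $\dbar$-closed $\alpha\in W^m_{0,q}(\Omega\cap B)$, there is a solution of $\dbar u=\alpha$ with $\norm{u}_{W^k(\Omega\cap B)}\leq C\norm{\alpha}_{W^m(\Omega\cap B)}$.
\item The same holds for $q=n-1$.
\item $T(m,k)$ holds at each of these singular points.
\end{enumerate}
For $m=k$, they are equivalent to the validity in $B$ of condition {\rm(c)} of Theorem~\ref{thm-main}. If $\mu$ is the largest multiplicity of a leaf in $B$, the least $m\geq k$ for which they hold satisfies
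\begin{equation}\label{eq-range} \mu k-(n-1)\leq m\leq\mu k. \end{equation}
\end{thm}

\begin{cor}\label{cor-cone}
Let $P$ be a homogeneous polynomial of degree $d\geq2$ with $dP\neq0$ away from $0$. Then $\Omega_P=\{\re P<0,\ |z|<1\}$ is a pseudoconvex Sobolev extension domain. The least $m\geq k$ for which all $\dbar$-closed data in $W^m(\Omega_P)$ have solutions in $W^k(\Omega_P)$ is
\[ m=\begin{cases} k&\text{if }k(d-1)<n-1,\\ k+1&\text{if }k(d-1)=n-1,\\ dk-(n-1)&\text{if }k(d-1)>n-1.\end{cases} \]
If $d\geq n$, the operator $\dbar$ on $L^2$ functions on the annulus $\{|z|<2\}\setminus\overline{\Omega_P}$ does not have closed range.
\end{cor}

For $P=z_1z_2$ in $\cx^2$, the isometry $z\mapsto (z_1+\overline{z_2},z_1-\overline{z_2})/\sqrt2$ carries $\Omega_P$ onto the part of $\h$ in the unit ball. On the latter domain the leaves are lines, and Theorem~\ref{thm-global} gives estimates without loss. On $\Omega_P$, solutions in $W^k$ require data in $W^{\max(2,2k-1)}$.

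\section{The theorems of H\"ormander and Ohsawa--Takegoshi}\label{sec-prelim}
In this section $G$ is a bounded pseudoconvex open set, and $\psi$ is plurisubharmonic on $G$. The first result we need is \cite[Theorem~2.2.3]{hor}.

\begin{result}\label{res-hor}
If $\gamma$ is a $\dbar$-closed $(0,q)$-form on $G$, $q\geq1$, with $\int_G|\gamma|^2e^{-\psi}<\infty$, there is a $v$ with $\dbar v=\gamma$ and $\int_G|v|^2e^{-\psi}\leq C\int_G|\gamma|^2e^{-\psi}$. The constant depends only on the diameter of $G$.
\end{result}

For $\psi=0$, the solution of least norm is the {\em canonical solution}. It satisfies $\vartheta v=0$, where $\vartheta$ is the formal adjoint of $\dbar$. Since the system $(\dbar,\vartheta)$ is elliptic, it gains one derivative in the interior.

Let $\dbar_c$ be the closure in $L^2(G)$ of $\dbar$ on compactly supported smooth forms, where $G\subset\cx^n$. By Result~\ref{res-hor} and $L^2$ Serre duality \cite{serre}, $\dbar_c$ has closed range in all degrees and is exact in degrees at most $n-1$. Hence any $(0,j)$-form $\Theta$ in its domain, $j\leq n-1$, can be written as
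\begin{equation}\label{eq-dual}
\Theta=\dbar_c\Theta''+\Theta',\qquad \norm{\Theta'}\leq C\Vert\dbar\Theta\Vert,\quad\norm{\Theta''}\leq C\norm{\Theta},
\end{equation}
where $\Theta''=0$ if $j=0$. On the domain of $\dbar_c$, extension by zero commutes with $\dbar$. By expanding in an orthonormal basis, we see that Result~\ref{res-hor} and \eqref{eq-dual} also hold for forms with values in a separable Hilbert space.

We use the extension theorem of \cite{ot} in the form given in \cite[\S4]{dem}.

\begin{result}\label{res-ot}
Let $s\in\mathcal{O}(G)$ satisfy $|s|\leq 1/e$, and suppose that $Y=\{s=0,\ ds\neq0\}$ is dense in $\{s=0\}$. Every $h\in\mathcal{O}(Y)$ for which the right hand side below is finite has an extension $F\in\mathcal{O}(G)$ with
\[ \int_G\frac{|F|^2e^{-\psi}}{|s|^2(\log|s|)^2}\,dV\leq C\int_Y\frac{|h|^2e^{-\psi}}{|ds|^2}\,dS. \]
\end{result}

\section{The geometry of the boundary}
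\subsection{Tubes around the leaves}
Let $p\in V_\sigma\setminus\Sigma$. Near $p$ we define
\begin{equation}\label{eq-P} P=-\log\frac{g}{\sigma f},\qquad P(p)=0. \end{equation}
Then $P$ is a unit times $g-\sigma f$. Locally $\Omega=\{\re P<0\}$ and $X=\{\re P>0\}$, and the leaves are the sets $\{P=it\}$, $t\in\mathbb{R}$. The condition $T(m,k)$ at $p$ becomes
\begin{equation}\label{eq-tubeP}
\int_{G\cap X\cap\{|P-it|<\eps\}}\delta^{2m-2}\,dV\leq C\eps^{2k}\qquad(t\in\mathbb{R},\ \eps>0).
\end{equation}
Since $P$ is locally constant on its critical set, all critical points near $p$ lie on $V_\sigma$.

\begin{lem}\label{lem-weier}
Let $P$ vanish to order $\mu$ at $p$. In a neighborhood of $p$:
\begin{enumerate}[\rm(1)]
\item $\delta^\mu\leq C\re P$ and $\delta\,|dP|\leq C\re P$ on $X$.
\item The sets $\{|P-w|<\eps\}$ have volume at most $C\eps^{2/\mu}$.
\item For $x\in b\Omega$ and small $r$, each of $\Omega\cap B(x,r)$ and $X\cap B(x,r)$ contains a ball of radius $cr$, with $c>0$ independent of $x$ and $r$.
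\end{enumerate}
\end{lem}
\begin{proof}
Choose linear coordinates centered at $p$ such that $P$ vanishes to order exactly $\mu$ along each axis. By the Weierstrass preparation theorem, for each $j$ and for $(z,w)$ near $(p,0)$,
\begin{equation}\label{eq-weier} P(z)-w=u_j(z,w)\prod_{l=1}^\mu(z_j-\lambda_l), \end{equation}
where $u_j$ is a unit, and the roots $\lambda_l$ are small and independent of $z_j$. Part (2) follows from Fubini's theorem.

For (1), take $w=i\im P(z)$, so that the left hand side of \eqref{eq-weier} is $\re P(z)$. Replacing $z_j$ by $\lambda_l$ gives a point of $b\Omega$, so $\delta(z)\leq C|z_j-\lambda_l|$. This proves the first inequality. Logarithmic differentiation of \eqref{eq-weier} in $z_j$, with $w$ fixed, gives the second.

For (3), let $Q=P-P(x)$ and $M(r)=\sup_{B(x,r)}|Q|$. Applying \eqref{eq-weier} in one variable at a time gives $M(r)\leq CM(r/4)$. By the Borel--Carath\'eodory inequality, each of $\pm\re Q$ then exceeds $cM(r)$ somewhere in $B(x,r/2)$. Since $\re Q=\re P$ and $|dQ|\leq CM(r)/r$ on $B(x,3r/4)$, the claim follows.
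\end{proof}

Near a base point of a transversal pencil, $f$ and $g$ are part of a coordinate system. There (3) is evident, and $\delta\approx|f|-|g|$ on $X$.

\begin{lem}\label{lem-tube}
\begin{enumerate}[\rm(1)]
\item At a point of $b\Omega\setminus\Sigma$ where the leaf has multiplicity $\mu$, the condition $T(\mu k,k)$ holds, and $T(m,k)$ implies $m\geq\mu k-(n-1)$.
\item $T(k,k)$ holds off $b\Omega$, and at the base points of a transversal pencil.
\item $T(\mu k+1,k)$ holds at any point where all leaves have multiplicity at most $\mu$.
\end{enumerate}
Also, $T(m,k)$ implies $T(m+1,k)$.
\end{lem}
\begin{proof}
(1) The first claim follows from parts (1) and (2) of Lemma~\ref{lem-weier}. For the second, $\{|P|<\eps\}$ contains $B(p,r)$ with $r=c\eps^{1/\mu}$. By Lemma~\ref{lem-weier}(3), the integral in \eqref{eq-tubeP} with $t=0$ is at least $cr^{2m-2+2n}$.

(2) Near a point off $b\Omega$ the tubes are empty for small $\eps$. Near a transversal base point we have $\delta\leq C\eps|f|$ on the tube, and the integral of $|f|^{-2}$ over the tube is $O(\eps^2)$.

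(3) Weierstrass preparation with the parameter $\sigma$, and compactness of the circle, give $\delta^\mu\leq C|g-\sigma f|$ near the point, uniformly in $\sigma$. So the integrand in \eqref{eq-tube} is at most $C\eps^{2k}$.

The last statement holds because $\delta$ is locally bounded.
\end{proof}

\subsection{Sobolev norms and weighted norms}
In the next two lemmas, $G\Subset D$ is open, $L\subset G$ is compact, and $a\geq0$ is an integer. The first is a pointwise Hardy inequality of the kind proved in \cite{haj}.

\begin{lem}\label{lem-hardy}
Let the pencil be transversal. If $\gamma\in W^a(\cx^n)$ vanishes on $\Omega\cap G$, then $\norm{\delta^{-a}\gamma}_{L^2(X\cap L)}\leq C\norm{\gamma}_{W^a}$.
\end{lem}
\begin{proof}
We may assume $a\geq 1$, and need only consider $z\in X\cap L$ with $\delta(z)$ small. By Lemma~\ref{lem-weier}(3) and the remark after it, $B(z,2\delta(z))$ contains a ball of radius $c\delta(z)$ on which $\gamma=0$. Taylor's formula, averaged over this ball, gives for almost every such $z$
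\[ |\gamma(z)|\leq C\int_{B(z,2\delta(z))}\frac{|\nabla^a\gamma(y)|}{|z-y|^{2n-a}}\,dV(y)\leq C\delta(z)^a\,\mathsf{M}(|\nabla^a\gamma|)(z). \]
Here $\mathsf{M}$ is the Hardy--Littlewood maximal operator, which is bounded on $L^2$.
\end{proof}

\begin{lem}\label{lem-sweep}
Let $\beta$ vanish outside $X\cap L$, with $\delta^{-a}\beta\in L^2$. There is a $\beta'\in W^a(\cx^n)$, vanishing outside $X\cap G$, such that $\norm{\beta'}_{W^a}\leq C\norm{\delta^{-a}\beta}_{L^2}$, and $\int\beta'h\,dV=\int\beta h\,dV$ for every bounded harmonic function $h$ on $X\cap G$.
\end{lem}
\begin{proof}
Decompose $X\cap G$ into Whitney cubes $Q$, with sides $\ell_Q$. Then $\ell_Q\approx\delta$ on $Q\cap L$. Let $\eta_Q$ be a fixed radial mollifier rescaled to radius $\ell_Q/10$, and put $\beta'=\sum_Q(\beta 1_Q)*\eta_Q$. The terms are supported in $X\cap G$, their supports have bounded overlap, and their $W^a$ norms are at most $C\ell_Q^{-a}\norm{\beta}_{L^2(Q)}$. This gives the estimate. The identity follows from the mean value property.
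\end{proof}

\section{The product model of the exterior}
In this section and the next we fix a pseudoconvex open set $U\Subset D$. All sheaves are sheaves on $U$.

\subsection{Weighted forms on $X$}
For a form $v$ on $X\cap L$ we write
\[ \norm{v}_{k,L}^2=\int_{X\cap L}|v|^2\delta^{2k-2}\,dV. \]
For open $G\subset U$, let $\cM^j_k(G)$ be the Fr\'echet space of $(0,j)$-forms $v$ on $X\cap G$ such that $\norm{v}_{k,L}+\Vert\dbar v\Vert_{k,L}<\infty$ for all compact $L\subset G$. Let $\cS^j_k(G)$ be the closure in $\cM^j_k(G)$ of the forms which are smooth on $G$. A partition of unity shows that membership in $\cS^j_k$ is a local condition. Thus $\cM_k^\bullet$ and $\cS_k^\bullet$ are complexes of fine sheaves. By mollification, $v\in\cS_k^j(G)$ whenever $v$ extends to a neighborhood of $\overline{X}\cap G$ with $v$ and $\dbar v$ locally square integrable.

For $n=2$ and $k=1$, the following lemma is the local form of a theorem of \cite{bfls}.

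\begin{lem}\label{lem-density}
Near a base point of a transversal pencil, $\cS^j_k=\cM^j_k$.
\end{lem}
\begin{proof}
Let $w$ be a section of $\cM_k^j$ supported near the base point. Complete $f,g$ to a coordinate system $(f,g,y)$, and use $x=f$, $\tau=g/f$ and $y$ as coordinates on $X$. The squared norm of $w$ is comparable to
\[ \int|x^kw|^2(1-|\tau|)^{2k-2}\,dV(x,\tau,y), \]
where $d\overline{x}$, $\overline{x}\,d\overline{\tau}$ and the $d\overline{y_i}$ are taken to be orthonormal. As a function of $x$, a coefficient of $x^kw$ is therefore measured in $L^2(|x|^{-2}dV)$ if it accompanies $d\overline\tau$, and in $L^2(dV)$ otherwise. The first space is contained in the second, since $x$ is bounded.

Call $w$ {\em good} if the coefficients of $x^kw$ and $x^k\dbar w$ are smooth functions of $(\tau,y)$ with values in these spaces, for $\tau$ in a neighborhood of the closed unit disc $\overline{\D}$. Pulling back by $\tau\mapsto\rho\tau$ with $\rho\uparrow1$, and then mollifying in $(\tau,y)$, we approximate $w$ in $\cM_k^j$ by good forms. So assume that $w$ is good, and write
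\[ x^kw=w_0+d\overline{\tau}\wedge w_1+d\overline{x}\wedge w_2, \]
where $w_0$ and $w_1$ involve only the $d\overline{y_i}$. On $\{x\neq0\}$, the derivatives $\partial w_0/\partial\overline{x}$ and $\partial w_1/\partial\overline{x}$ are combinations of coefficients of $x^k\dbar w$ and of $(\tau,y)$-derivatives of $w_2$. Hence they are smooth functions of $(\tau,y)$ with values in $L^2(dV)$.

Solve $\partial w_3/\partial\overline{\tau}=w_1$ near $\overline{\D}$ by a cutoff and the Cauchy transform in $\tau$. Then $x^{-k}w_3$ and $w-\dbar(x^{-k}w_3)$ are good, and neither has a term of the type $d\overline\tau\wedge w_1$. Since $\dbar$ preserves $\cS_k^\bullet$, we may assume that $w_1=0$.

A point is removable for the equation $\partial w_0/\partial\overline{x}=F$ with $w_0,F\in L^2$, so $w_0$ is of class $W^1$ in $x$. By Hardy's inequality in the plane, $w_0/(|x|\log|x|)$ is square integrable. Let $\chi_\nu=\chi(\log\log(1/|x|)-\nu)$, where $\chi$ is smooth, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Then $\dbar\chi_\nu\wedge x^kw=\dbar\chi_\nu\wedge w_0\to0$ in $L^2$, so $\chi_\nu w\to w$ in $\cM_k^j$. Each $\chi_\nu w$ vanishes near $\Sigma$ and extends beyond $|\tau|=1$, so it belongs to $\cS^j_k$.
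\end{proof}

From now on, $\cD$ stands either for $\cM$ or, if the pencil is transversal, for $\cS$. We denote by $\cF_k$ the kernel of $\dbar$ in $\cD^0_k$.

\begin{lem}\label{lem-local}
Let $G$ be a sufficiently small ball around a point of $U$. If $\gamma$ is a $\dbar$-closed section of $\cD^j_k$ near $\overline{G}$, $j\geq1$, there is a $v\in\cD^{j-1}_k(G)$ with $\dbar v=\gamma$ and $\norm{v}_{k,G}\leq C\norm{\gamma}_{k,G}$.
\end{lem}
\begin{proof}
For $r\geq1$ let $X_r=\{z\in U: |g|<r|f|\}$ and $\delta_r=\dist(\cdot,\cx^n\setminus X_r)$. Since $X_r$ is pseudoconvex, $-\log\delta_r$ is plurisubharmonic on it. So Result~\ref{res-hor} applies on $X_r\cap G$ with $e^{-\psi}=\delta_r^{2k-2}$, uniformly in $r$. As $\delta_1\approx\delta$ on $X\cap G$, the case $r=1$ proves the lemma for $\cM$. By Lemma~\ref{lem-density} it also proves it for $\cS$ at base points.

Now let $\cD=\cS$ and $\overline{G}\cap\Sigma=\emptyset$. For $r>1$, the set $X_r\cap G$ is a neighborhood of $\overline{X}\cap G$, and $\delta_r\downarrow\delta_1$ as $r\downarrow1$. Choose smooth forms with $\gamma_\nu\to\gamma$ and $\dbar\gamma_\nu\to0$ in $\norm{\cdot}_{k,G}$. Choose $r=r_\nu>1$ such that the weighted norms of $\gamma_\nu$ and $\dbar\gamma_\nu$ on $X_r\cap G$ exceed those for $r=1$ by at most $1/\nu$. On $X_r\cap G$, solve first $\dbar\gamma'_\nu=\dbar\gamma_\nu$ and then $\dbar v_\nu=\gamma_\nu-\gamma_\nu'$. Then $v_\nu\in\cS_k^{j-1}(G)$, $\norm{\gamma'_\nu}_{k,G}\to0$, and $\limsup\norm{v_\nu}_{k,G}\leq C\norm{\gamma}_{k,G}$. A weak limit of a subsequence is the required solution. It lies in $\cS_k^{j-1}(G)$ by Mazur's theorem.
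\end{proof}

\subsection{Extension and restriction}
Let $\A$ be the Hilbert space of holomorphic functions on $\D$ with
\[ \norm{h}_\A^2=\int_\D|h(\tau)|^2(1-|\tau|^2)^{2k-2}\,dV(\tau)<\infty. \]
Let $\OA$ be the sheaf of $\A$-valued holomorphic functions, with the topology of locally uniform convergence. We regard its sections over $G$ as holomorphic functions $\Theta(z,\tau)$ on $G\times\D$, and define
\[ s(z,\tau)=g(z)-\tau f(z),\qquad R\Theta(z)=f(z)^{-k}\,\Theta\bigl(z,g(z)/f(z)\bigr)\quad(z\in X\cap G). \]
The hypersurface $\Gamma=\{s=0\}$ of $G\times\D$ is the union of the graph of $g/f$ over $X\cap G$ and the set $(\Sigma\cap G)\times\D$, which has smaller dimension. On the graph $ds\neq0$, and $|ds|^{-2}dS$ is a constant multiple of $|f|^{-2}dV(z)$.

\begin{lem}\label{lem-model}
\begin{enumerate}[\rm(1)]
\item Let $G\Subset U$ be a ball. If $h\in\mathcal{O}(X\cap G)$ and $\norm{h}_{k,G}<\infty$, then $h=R\Theta$ for some $\Theta\in\OA(G)$ with $\int_G\norm{\Theta}_\A^2\,dV\leq C\norm{h}_{k,G}^2$.
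\item The kernel of $R$ in $\OA(G)$ is $s\OA(G)$. If $s\Theta_\nu\to0$ in $\OA(G)$, then $\Theta_\nu\to0$.
\item If $T(m,k)$ holds at every point of $U$, then $R$ maps $\OA(G)$ continuously into $\cF_m(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $|f|-|g|\leq C\delta$ on $X\cap G$, we have
\[ \int_\Gamma|f^kh|^2(1-|\tau|^2)^{2k-2}\frac{dS}{|ds|^2}\leq C\int_{X\cap G}|h|^2(|f|-|g|)^{2k-2}\,dV\leq C\norm{h}^2_{k,G}. \]
Being locally square integrable, $f^kh$ extends holomorphically from the graph to the manifold $\Gamma\cap\{ds\neq0\}$. Now apply Result~\ref{res-ot} on $G\times\D$ to a small multiple of $s$, with $\psi=-(2k-2)\log(1-|\tau|^2)$.

(2) If $R\Theta=0$, then $\Theta$ vanishes on $\Gamma$. Since $ds\neq0$ on a dense subset of $\Gamma$, the function $\Theta'=\Theta/s$ is holomorphic on $G\times\D$. Let $(z_0,\tau_0)\in G\times\overline{\D}$. As $s(\cdot,\tau_0)\not\equiv0$, there is a small vector $\xi$ with $s(z_0+\lambda\xi,\tau_0)\neq0$ for $|\lambda|=1$, and this persists near $(z_0,\tau_0)$. By the maximum principle and compactness, for each compact $L\subset G$ there is a compact $L'\subset G$ with
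\[ \sup_{z\in L}|\Theta'(z,\tau)|^2\leq C\int_{L'}|s\Theta'(\zeta,\tau)|^2\,dV(\zeta)\qquad\text{for all }\tau\in\D. \]
Integrating in $\tau$ proves both claims.

(3) Let $L\subset G$ be compact, and let $\lambda$ be the image under $g/f$ of the measure $\delta^{2m-2}|f|^{-2k}dV$ on $X\cap L$. By \eqref{eq-tube}, $\lambda(\{|\tau-\sigma|<\eps\})\leq C\eps^{2k}$ for $|\sigma|=1$. The mean value inequality on the discs of center $\tau$ and radius $(1-|\tau|)/2$, together with Fubini's theorem, gives $\int|h|^2d\lambda\leq C\norm{h}_\A^2$ for $h\in\A$. Using the mean value inequality in $z$ as well, we get for a compact neighborhood $L'\subset G$ of $L$
\[ \norm{R\Theta}_{m,L}^2\leq C\int_{L'}\int_\D|\Theta(\zeta,\tau)|^2\,d\lambda(\tau)\,dV(\zeta)\leq C\int_{L'}\norm{\Theta}_\A^2\,dV. \]
This proves (3) for $\cD=\cM$. For $\cD=\cS$, note that $\Theta_\rho(z,\tau)=\Theta(z,\rho\tau)$ tends to $\Theta$ in $\OA(G)$ as $\rho\uparrow1$. The function $R\Theta_\rho$ is holomorphic on $X_{1/\rho}\cap G$, so it is a section of $\cS_m^0$ off $\Sigma$. By Lemma~\ref{lem-density} it is one near $\Sigma$ as well. Hence $R\Theta\in\cS^0_m(G)$.
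\end{proof}

\section{Solutions on $X$ and $\Omega$}
\subsection{Forms with compact support}
The following proposition contains both a vanishing theorem and a closed range theorem.

\begin{prop}\label{prop-exterior}
Suppose that $T(m,k)$ holds at every point of $U$, and let $0\leq j\leq n-2$. Let $v_\nu$ be smooth $(0,j)$-forms supported in a fixed compact subset of $U$, with $\Vert\dbar v_\nu\Vert_{k,U}\to0$. Then there are $w_\nu\in\cD_m^{j-1}(U)$, supported in a fixed compact subset of $U$, such that $\Vert v_\nu-\dbar w_\nu\Vert_{m,U}\to0$. Here $w_\nu=0$ if $j=0$.
\end{prop}
\begin{proof}
We use the familiar device of passing to sequences modulo null sequences. If $\mathcal{A}$ is a sheaf of Fr\'echet spaces, let $\widehat{\mathcal{A}}$ be the quotient of the sheaf of sequences of sections of $\mathcal{A}$ by the subsheaf of sequences which tend to zero. A germ of $\widehat{\mathcal{A}}$ is represented by a sequence of sections on one common neighborhood. If $\mathcal{A}$ is a module over the smooth functions, all three sheaves are fine. In that case the compactly supported sections of $\widehat{\mathcal{A}}$ are the sequences supported in a common compact set, modulo such sequences tending to zero.

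{\em Step 1: $\widehat{\cD}_k^\bullet$ is a fine resolution of $\widehat{\cF}_k$, and likewise for $m$.} Let $(a_\nu)$ represent a germ of $\widehat\cD^i_k$ with $\dbar a_\nu\to0$. By Lemma~\ref{lem-local}, on a smaller neighborhood there are $a'_\nu\to0$ with $\dbar a'_\nu=\dbar a_\nu$. The germ is thus represented by the closed forms $a_\nu-a_\nu'$. If $i=0$, these are sections of $\cF_k$. If $i\geq1$, the same lemma shows that they are all exact on a common neighborhood.

{\em Step 2: $H^i_c(U,\hOA)=0$ for $i\leq n-1$.} Let $\mathcal{E}^i$ be the sheaf of $\A$-valued $(0,i)$-forms $\Theta$ with $\Theta$ and $\dbar\Theta$ locally square integrable. As in Step 1, $\widehat{\mathcal{E}}^\bullet$ is a fine resolution of $\hOA$. A class in $H^i_c(U,\hOA)$ is therefore given by forms $\Theta_\nu$, supported in a fixed compact set $L$, with $\dbar\Theta_\nu\to0$. Apply \eqref{eq-dual} on a pseudoconvex $G$ with $L\subset G\Subset U$, and extend by zero. We get $\Theta_\nu=\dbar\Theta_\nu''+\Theta'_\nu$ with supports in $\overline{G}$, and with $\Theta'_\nu\to0$ in $\mathcal{E}^i(U)$. So the class vanishes.

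{\em Step 3: factorization.} By Lemma~\ref{lem-model}(2), multiplication by $s$ is injective on $\hOA$. Define $\mathcal{G}$ by the exact sequence
\[ 0\longrightarrow\hOA\stackrel{s}{\longrightarrow}\hOA\longrightarrow\mathcal{G}\longrightarrow0. \]
By Step 2, $H^j_c(U,\mathcal{G})=0$ for $j\leq n-2$. Given a germ $(h_\nu)$ of $\widehat{\cF}_k$, Lemma~\ref{lem-model}(1) provides $\Theta_\nu$ on a common ball with $R\Theta_\nu=h_\nu$, and we can take $\Theta_\nu\to0$ if $h_\nu\to0$. By Lemma~\ref{lem-model}(2), the image of $(\Theta_\nu)$ in $\mathcal{G}$ is independent of the choices. This defines a morphism $\widehat{\cF}_k\to\mathcal{G}$. By Lemma~\ref{lem-model}(3), $R$ induces a morphism $\mathcal{G}\to\widehat{\cF}_m$, and the composition is induced by the inclusion $\cF_k\subset\cF_m$.

It follows that the map $H^j_c(U,\widehat{\cF}_k)\to H^j_c(U,\widehat{\cF}_m)$ is zero. By Step 1, this map is induced by the inclusion $\cD_k^\bullet\subset\cD_m^\bullet$. The sequence $(v_\nu)$ defines a class in the first group, and the vanishing of its image is the assertion.
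\end{proof}

\subsection{Solving the equation on $\Omega$}

\begin{prop}\label{prop-solve}
Suppose that $T(m,k)$ holds at every point of $U$, and let $U'\Subset U$. Put $m'=m$ if the pencil is transversal, and $m'=m+n+2$ otherwise. Then every $\dbar$-closed $\alpha\in W^{m'}_{0,q}(\Omega\cap U)$, $q\geq1$, is $\dbar$ of a form in $W^k_{0,q-1}(\Omega\cap U')$.
\end{prop}
\begin{proof}
Extend $\alpha$ to an element of $W^{m'}(\cx^n)$ and put $\varphi=\dbar\alpha$. Then $\varphi=0$ almost everywhere on $U\setminus X$. Take $\cD=\cS$ in the transversal case, and $\cD=\cM$ otherwise. Assume for now that $q\leq n-1$, and let $j=n-q-1$. We claim that $\delta^{1-m}\varphi$ is square integrable on $X\cap L$ for each compact $L\subset U$, and that
\begin{equation}\label{eq-stokes}
\int_X\varphi\wedge\dbar w\wedge dz=0\qquad\text{for all $w\in\cD_m^{j-1}(U)$ with compact support},
\end{equation}
where $dz=dz_1\wedge\dots\wedge dz_n$.

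In the transversal case the first claim is Lemma~\ref{lem-hardy}. Since $\dbar\varphi=0$, the identity \eqref{eq-stokes} holds for smooth $w$, and hence for all $w$ by density. In the other case, $\varphi$ is of class $\mathcal{C}^m$ by the Sobolev embedding theorem, so $|\varphi|\leq C\delta^m$ on compact subsets of $U$. Take cutoffs $\chi_t$, equal to $0$ for $\delta<t$ and to $1$ for $\delta>2t$, with $|d\chi_t|\leq C/t$. Then \eqref{eq-stokes} holds for $\chi_tw$, by mollification. The term containing $\dbar\chi_t$ is at most $C\int_{\{t\leq\delta\leq2t\}}\delta^{m-1}|w|$, which tends to zero with $t$. This proves the claims.

Choose a pseudoconvex $U''$ with $U'\Subset U''\Subset U$. There is a constant $C$ such that
\[ \Bigl|\int\varphi\wedge v\wedge dz\Bigr|\leq C\Vert\dbar v\Vert_{k,U} \]
for all smooth $(0,j)$-forms $v$ with compact support in $U''$. Otherwise there would be $v_\nu$ for which the integral equals $1$ and $\Vert\dbar v_\nu\Vert_{k,U}\to0$, contrary to Proposition~\ref{prop-exterior} and the claims above. By the Hahn--Banach theorem there is a $(0,q)$-form $\beta$ on $U''$, vanishing outside $X$, with
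\[ \delta^{1-k}\beta\in L^2(X\cap U''),\qquad\dbar\beta=\varphi\quad\text{on }U'' \]
in the sense of distributions. If $q=n$, then $\varphi=0$, and we take $\beta=0$.

The form $\alpha-\beta$ is $\dbar$-closed on $U''$ and equals $\alpha$ on $\Omega\cap U''$. Let $u$ be the canonical solution of $\dbar u=\alpha-\beta$ on $U''$. Then $\Box u=\vartheta(\alpha-\beta)$, where $\Box=\dbar\vartheta+\vartheta\dbar$ is a constant multiple of the Laplacian. Let $\Phi$ be its standard fundamental solution, and let $\chi\in\mathcal{C}_0^\infty(U'')$ equal $1$ near $\overline{U'}$. Near $\overline{U'}$, the form $u$ differs from $\Phi*\vartheta(\chi\alpha-\chi\beta)$ by a harmonic form.

Apply Lemma~\ref{lem-sweep}, with $a=k-1$, to the coefficients of $\chi\beta$, to obtain $\beta'\in W^{k-1}(\cx^n)$. For $z\in\Omega$, the first derivatives of $\Phi(z-\cdot)$ are bounded and harmonic on $X$. Hence $\Phi*\vartheta(\chi\beta)=\Phi*\vartheta\beta'$ on $\Omega$. Since $\Phi*\vartheta(\chi\alpha-\beta')$ is locally in $W^k$ on $\cx^n$, the restriction of $u$ belongs to $W^k(\Omega\cap U')$.
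\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-loss}]
In the definition of regularity we may shrink $U$, and so assume $U\Subset D$. By Lemma~\ref{lem-tube}, $T(\mu k+1,k)$ holds everywhere, and so does $T(\mu k,k)$ if the pencil is transversal. Now apply Proposition~\ref{prop-solve}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}
It is clear that (a) implies (b). At a base point all leaves are smooth and $T(k,k)$ holds. We may therefore work near a point $p$ of a leaf $V=\{P=0\}$, with $P$ as in \eqref{eq-P}.

\subsection{Resolution of the leaf}
Let $G$ be a small neighborhood of $p$, in which the critical set of $P$ is $\Sing V$. By Hironaka's theorem (see \cite{wlo}), there is a proper map $\pi:Y\to G$ from a manifold, biholomorphic over $G\setminus\Sing V$, with the following properties. The set $\pi^{-1}(V)$ is a divisor with simple normal crossings, the strict transform $\widetilde{V}$ of $V$ is smooth, and the functions $(\partial P/\partial z_i)\circ\pi$ generate a locally principal ideal. The components of $\pi^{-1}(\Sing V)$ are called {\em exceptional}.

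For a component $E$ of $\pi^{-1}(V)$, let $a_E$, $b_E$ and $c_E$ be the orders of vanishing along $E$ of $P\circ\pi$, $|dP|\circ\pi$ and the Jacobian of $\pi$. Put
\[ e_E=c_E-a_E-(k-1)b_E. \]
For exceptional $E$ we have $b_E\geq1$, and for the components of $\widetilde V$ we have $e_E=-1$. In local coordinates $y$ on $Y$ adapted to the divisor,
\begin{equation}\label{eq-monomial}
\pi^*\bigl(|P|^{-2}|dP|^{2-2k}\,dV\bigr)\approx\prod_i|y_i|^{2e_i}\,dV(y),
\end{equation}
where $e_i=0$ if $\{y_i=0\}$ is not part of the divisor. If $\widetilde{V}=\{y_1=0\}$, taking the residue shows that $|dP|^{-2k}dS$ pulls back to a measure on $\widetilde V$ comparable to $\prod_{i\geq2}|y_i|^{2e_i}dV$.

Let $Z$ be the set of points of $V$ near which $|dP|^{-k}$ is not square integrable on $V$. We have shown that
\begin{equation}\label{eq-Z}
Z=\bigcup\bigl\{\pi(E\cap\widetilde{V}) : E\text{ exceptional},\ e_E\leq-1\bigr\}.
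\end{equation}
By the proper mapping theorem, $Z$ is an analytic subset of $\Sing V$. In particular $\dim Z\leq n-2$.

\subsection{Sufficiency}
In view of Proposition~\ref{prop-solve}, the next lemma shows that (c) implies (a). Its first step is the analytic proof of inversion of adjunction (cf.\ \cite{dk}). For $k=1$, the estimate \eqref{eq-density} is a complex analogue of a theorem of Aizenbud and Avni \cite{aa}.

\begin{lem}\label{lem-adj}
If $p\in V\setminus Z$, then $T(k,k)$ holds at $p$.
\end{lem}
\begin{proof}
By the monomial description above, $|dP|^{-k-\eta}$ is still square integrable on $V$ near $p$ for some $\eta>0$. Apply Result~\ref{res-ot} on a small ball, with $s=P$, $h=1$ and $\psi=2(k-1+\eta)\log|dP|$. The extension equals $1$ at $p$, so
\[ |P|^{-2}(\log|P|)^{-2}|dP|^{-2(k-1+\eta)} \]
is integrable near $p$. Let $E$ be an exceptional component which meets $\pi^{-1}(p)$. Pulling back near a general point of $E$ gives $e_E-\eta b_E\geq-1$. Since $b_E\geq 1$ and $e_E$ is an integer, $e_E\geq0$.

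Near any point of $\pi^{-1}(p)$, choose adapted coordinates with $P\circ\pi=\prod y_i^{a_i}$ and $a_1\geq1$, and with $\widetilde{V}=\{y_1=0\}$ if $\widetilde V$ passes through the point. Then $e_1\geq-1$ and $e_i\geq0$ for $i\geq2$. By \eqref{eq-monomial},
\[ \pi^*\bigl(|dP|^{2-2k}dV\bigr)\leq C\Bigl|\frac{P\circ\pi}{y_1}\Bigr|^2dV(y)\leq C\Bigl|\frac{\partial(P\circ\pi)}{\partial y_1}\Bigr|^2dV(y). \]
For almost every $(y_2,\dots,y_n)$, the map $y_1\mapsto P\circ\pi$ is at most $a_1$-to-one. We change variables and cover the compact set $\pi^{-1}(p)$ by finitely many charts. This gives a neighborhood $G'$ of $p$ with
\begin{equation}\label{eq-density}
\int_{G'\cap\{|P-w|<\eps\}}|dP|^{2-2k}\,dV\leq C\eps^2\qquad(w\in\cx,\ \eps>0).
\end{equation}
By Lemma~\ref{lem-weier}(1), $\delta\leq C\eps/|dP|$ on $X\cap\{|P-it|<\eps\}$. So \eqref{eq-tubeP} holds with $m=k$.
\end{proof}

\subsection{Necessity}
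Assume (b), and suppose that $Z\neq\emptyset$. We will construct closed forms which concentrate along $V$, and obtain a contradiction by pairing them with test forms.

{\em Coordinates.} Let $d=\dim Z$ and $l=n-d\geq2$. By \eqref{eq-Z} there are an exceptional $E$ with $e_E\leq-1$ and a component $S$ of $E\cap\widetilde{V}$ with $\dim\pi(S)=d$. Choose a general point $y_0\in S$. It lies on no other exceptional component, $\pi|_S$ has rank $d$ there, and $\pi(y_0)$ is a regular point of $Z$. From now on $p=\pi(y_0)$. Choose linear coordinates $z=(z',z'')\in\cx^d\times\cx^l$ centered at $p$, such that $Z$ is tangent to $\{z''=0\}$. If $d=0$, the variables $z'$ are omitted below.

Since $z'\circ\pi$ is a submersion on $S$ at $y_0$, there are coordinates $(z',y_1,\dots,y_l)$ on $Y$, centered at $y_0$, with
\[ \widetilde{V}=\{y_1=0\},\qquad E=\{y_2=0\},\qquad P\circ\pi=y_1y_2^{a_E}. \]
Let $N=\{|z'|<r,\ |y|<r\}$ with $r$ small, and write $y^*=(y_2,\dots,y_l)$ and $dy^*=dy_2\wedge\dots\wedge dy_l$. We identify $N\setminus E$ with its image under $\pi$. On this open subset of $\cx^n$, the functions $(z',P,y^*)$ are holomorphic coordinates. Define $J$ by $dz'\wedge dP\wedge dy^*=J\,dz$. Then
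\begin{equation}\label{eq-J}
|J|\,|dP|^{k-1}\approx|y_2|^{-e_E},\qquad|dP\wedge dy^*|\leq C|J|,
\end{equation}
with lengths measured in the Euclidean metric of $\cx^n$. The first relation holds because $|J|\approx|y_2|^{a_E-c_E}$. For the second, the level sets of $(P,y^*)$ are the graphs $z'\mapsto\pi(z',y)$, whose slopes $\Lambda$ are bounded, and $dP\wedge dy^*=\pm J\bigwedge_i(dz''-\Lambda\,dz')_i$.

Fix balls $U_0\Subset U_1\Subset G\cap\{|z'|<r\}$ centered at $p$. By (b), Baire's theorem and the open mapping theorem, there are a ball $U'\Subset U_0$ centered at $p$ and a constant $C$ such that \eqref{eq-est} holds, with $m=k$ and $U=U_0$, for all closed $(0,l-1)$-forms.

{\em The test forms.} Choose a cutoff $\chi_2(z'')$ with small support, equal to $1$ near $0$. Then choose a cutoff $\chi_1(z')\geq0$ with $\chi_1(0)=1$, and $r_1\in(0,r/2)$. We take $\supp\chi_1$ and $r_1$ so small that $\chi_1\chi_2$ is supported in $U'$, the support of $\chi_1\dbar\chi_2$ does not meet $Z$, and $\chi_2=1$ on $\pi(\{z'\in\supp\chi_1,\ |y|<2r_1\})$. Put
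\[ v_\eps=\chi_1\chi_2\,(1+P/\eps)^{-k-1}\,dz\wedge d\overline{z'}, \]
which is smooth near $\overline{X}$. Because of the factor $d\overline{z'}$, only $\dbar\chi_2$ contributes to $\dbar v_\eps$. By Lemma~\ref{lem-adj} and compactness, the integral of $\delta^{2k-2}$ over $X\cap\{|P|<t\}\cap\supp(\chi_1\dbar\chi_2)$ is at most $Ct^{2k}$ for all $t>0$. Since $|1+P/\eps|\geq\max(1,|P|/\eps)$ on $X$, we obtain
\begin{equation}\label{eq-test}
\Vert\dbar v_\eps\Vert_{k,U'}^2\leq C\sum_{i\geq0}2^{-2i(k+1)}(2^i\eps)^{2k}\leq C\eps^{2k}.
\end{equation}

{\em The data.} Let $\theta$ be a smooth function of integral $1$, supported in the disc $\{|w-1|<1/2\}$ and radial about its center. Let $\psi(y^*)$ be smooth with compact support in $\{|y^*|<r_1,\ y_2\neq0\}$. Below, $C$ is independent of $\psi$ and $\eps$. Define
\[ \varphi_\eps=\psi(y^*)\,\theta(P/\eps)\,J\,d\overline{P}\wedge d\overline{y^*}\qquad\text{on }N\setminus E. \]
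This form is $\dbar$-closed, since it is a holomorphic multiple of the pullback of a $(0,l)$-form on $\cx^l$. On its support $|y_1|\leq C_\psi\eps$. For small $\eps$ the support is therefore proper over $\{|z'|<r\}$, and $\varphi_\eps$ extends by zero to a smooth closed form on $\{|z'|<r\}\times\cx^l$, supported in $X$.

The derivatives of $\varphi_\eps$ of order at most $k-1$ vanish unless $|P|<2\eps$, and are bounded by
\[ C|\psi|\,|J|\,|dP\wedge dy^*|\,|dP|^{k-1}\eps^{1-k}+C_\psi\eps^{2-k}. \]
The first term arises when $k-1$ derivatives fall on $\theta$. Since $dV=|J|^{-2}dV(z',P,y^*)$, it follows from \eqref{eq-J} that
\begin{equation}\label{eq-data}
\limsup_{\eps\to0}\ \eps^{2k-4}\norm{\varphi_\eps}^2_{W^{k-1}(U_1)}\leq C\int|\psi|^2|y_2|^{-2e_E}\,dV(y^*).
\end{equation}
In the same coordinates, the mean value property gives, for small $\eps$,
\begin{equation}\label{eq-pair}
\int\varphi_\eps\wedge v_\eps=c_0\,\eps^2\int\psi\,dV(y^*),
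\end{equation}
where $c_0\neq0$ is independent of $\psi$ and $\eps$.

{\em Conclusion.} By cutting off the canonical solution on $U_1$, we find a $(0,l-1)$-form $\alpha_\eps$ with $\dbar\alpha_\eps=\varphi_\eps$ on $U_0$ and $\norm{\alpha_\eps}_{W^k(\cx^n)}\leq C\norm{\varphi_\eps}_{W^{k-1}(U_1)}$. It is closed on $\Omega\cap U_0$. Hence there is a $u_\eps\in W^k(\cx^n)$, with a bound of the same form, such that $\gamma_\eps=\alpha_\eps-\dbar u_\eps$ vanishes on $\Omega\cap U'$. We have $\gamma_\eps\in W^{k-1}(\cx^n)$ and $\dbar\gamma_\eps=\varphi_\eps$ on $U'$. Integration by parts, Lemma~\ref{lem-hardy} and \eqref{eq-test} give
\begin{equation}\label{eq-parts}
\Bigl|\int\varphi_\eps\wedge v_\eps\Bigr|=\Bigl|\int_X\gamma_\eps\wedge\dbar v_\eps\Bigr|\leq C\eps^k\norm{\gamma_\eps}_{W^{k-1}}\leq C\eps^k\norm{\varphi_\eps}_{W^{k-1}(U_1)}.
\end{equation}
We combine this with \eqref{eq-data} and \eqref{eq-pair}, and let $\eps\to0$, to obtain
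\[ \Bigl|\int\psi\,dV\Bigr|^2\leq C\int|\psi|^2|y_2|^{-2e_E}\,dV. \]
Take $\psi=\kappa|y_2|^{2e_E}$, where $0\leq\kappa\leq1$ is any cutoff supported in $\{|y^*|<r_1,\ y_2\neq0\}$. Then $\int\kappa|y_2|^{2e_E}\,dV\leq C$. So $|y_2|^{2e_E}$ is integrable near $0$, contrary to $e_E\leq-1$. Hence $Z=\emptyset$, and (b) implies (c). This proves Theorem~\ref{thm-main}.

\section{Proof of Theorem~\ref{thm-global}}
The hypothesis on $bB$ excludes base points and singular points of leaves from the sphere, and the leaves are smooth near $\Sigma$. The singular points in $B$ therefore form a compact analytic set, which is finite. At all other points near $\overline{B}$, the condition $T(k,k)$ holds by Lemma~\ref{lem-tube}. It is clear that (a) implies (b).

\subsection{Necessity of the tube condition}
Assume (b), and let $p\in B$ be a singular point. Take concentric balls $L\Subset G'\Subset G\Subset B$ around $p$, with $L$ closed, such that $p$ is the only critical point of $P$ in $G$. Let $\chi\in\mathcal{C}^\infty_0(G)$ equal $1$ on $G'$, and put
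\[ h=\bigl(1+(P-it)/\eps\bigr)^{-k-1}\qquad(t\in\mathbb{R},\ \eps>0). \]
Since $T(k,k)$ holds on $\supp\dbar\chi$, we get as in \eqref{eq-test}
\begin{equation}\label{eq-test2} \Vert\dbar(\chi h)\Vert_{k,G}\leq C\eps^k, \end{equation}
uniformly in $t$. Apply Lemma~\ref{lem-sweep} on $G'$, with $a=m-1$, to $\beta=1_{X\cap L}\,\delta^{2m-2}\,\overline{h}$. This gives $\beta'$ with
\[ \norm{\beta'}_{W^{m-1}}\leq C\norm{h}_{m,L},\qquad\int\beta'\chi h\,dV=\norm{h}_{m,L}^2. \]
The form $\beta'd\overline{z}$ has degree $(0,n)$. So there is an $\alpha$ with $\dbar\alpha=\beta'd\overline{z}$ on $B$ and $\norm{\alpha}_{W^m(\cx^n)}\leq C\norm{h}_{m,L}$, and $\alpha$ is closed on $\Omega\cap B$. We solve $\dbar u=\alpha$ by (b), and argue as in \eqref{eq-parts} with the test form $\chi h\,dz$. The result is $\norm{h}^2_{m,L}\leq C\eps^k\norm{h}_{m,L}$. Since $|h|\geq2^{-k-1}$ where $|P-it|<\eps$, this proves \eqref{eq-tubeP}. Thus (b) implies (c).

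\subsection{Solving near the sphere}
Write $B=\{\rho<0\}$, where $\rho=|z-z_0|^2-r_0^2$. We need a local lemma, which is a dyadic version of the argument of \cite{duf}.

\begin{lem}\label{lem-sphere}
Each $x\in bB\cap\overline{\Omega}$ has a neighborhood $G$ with the following property. Let $\rho'$ be sufficiently $\mathcal{C}^2$-close to $\rho$, and let $\omega=\Omega\cap\{\rho'<0\}$. If $\alpha\in W^m_{0,q}(\cx^n)$, $q\geq 1$, is closed on $\omega$, then $\alpha=\dbar u$ on $\omega\cap G$ for some $u\in W^m_{0,q-1}(\cx^n)$.
\end{lem}
\begin{proof}
There is a unit vector $\xi$ along which $\rho$, and also $|f|^2-|g|^2$ if $x\in b\Omega$, have negative derivative at $x$. Hence there are $c>0$ and a ball $G_0$ around $x$, independent of $\rho'$, such that $z+ty\in\omega$ whenever $z\in\omega\cap G_0$, $|y-\xi|<c$ and $0<t<c$. Take concentric balls $G\Subset G_1\Subset G_0$. For large $j$, say $j\geq j_0$, the pseudoconvex set $\omega_j=(\omega-2^{-j}\xi)\cap G_1$ contains the $c2^{-j}$-neighborhood of $\omega\cap G$.

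Choose $\eta\in\mathcal{C}^\infty_0(B(2\xi,c))$ with integral $1$ and with vanishing moments of orders $1,\dots,m$. Put $\alpha_j(z)=\int\alpha(z+2^{-j}y)\eta(y)\,dV(y)$. Then $\alpha_j\to\alpha$, and both $\alpha_j$ and $\alpha_{j-1}$ are closed on $\omega_j$ if $j_0$ is large. By Plancherel's theorem, the numbers
\[ c_j=2^{jm}\norm{\alpha_j-\alpha_{j-1}}_{L^2}+\norm{\alpha_j-\alpha_{j-1}}_{W^m} \]
are square summable. For $j>j_0$, take the canonical solution on $\omega_j$ with datum $\alpha_j-\alpha_{j-1}$. Multiply it by a cutoff at scale $2^{-j}$, which equals $1$ on $\omega\cap G$ and is supported in the $c2^{-j-1}$-neighborhood of this set. By Result~\ref{res-hor} and the interior estimates on balls of radius comparable to $2^{-j}$, the resulting form $u_j$ satisfies
\[ 2^{jm}\norm{u_j}_{L^2(\cx^n)}+2^{-j}\norm{u_j}_{W^{m+1}(\cx^n)}\leq Cc_j. \]
For $t\geq1$ we have $\sum_j(4^{jm}+4^{-j}t^{2m+2})^{-1}\leq Ct^{-2m}$. The Cauchy--Schwarz inequality, applied to the Fourier transforms, therefore shows that $\sum u_j$ converges in $W^m(\cx^n)$. It remains to add the form obtained in the same way from the smooth datum $\alpha_{j_0}$.
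\end{proof}

Now assume (c), and let $\alpha\in W^m_{0,q}(\cx^n)$ be closed on $\Omega\cap B$. We use Grauert's method of bumps. Cover $bB\cap\overline{\Omega}$ by neighborhoods $G_1,\dots,G_N$ as in the lemma. Choose $\zeta_i,\chi_i\in\mathcal{C}^\infty_0(G_i)$ with $\zeta_i\geq0$, $\sum\zeta_i>0$ on $bB\cap\overline{\Omega}$, and $\chi_i=1$ near $\supp\zeta_i$. For small $t>0$, let $B_i=\{\rho<t(\zeta_1+\dots+\zeta_i)\}$, so that $B_0=B$.

Put $\alpha^0=\alpha$, and suppose that $\alpha^{i-1}\in W^m(\cx^n)$ is closed on $\Omega\cap B_{i-1}$. By the lemma, $\alpha^{i-1}=\dbar u^i$ on $\Omega\cap B_{i-1}\cap G_i$ with $u^i\in W^m(\cx^n)$. The form
\[ \alpha^i=(1-\chi_i)\alpha^{i-1}-\dbar\chi_i\wedge u^i \]
lies in $W^m(\cx^n)$, equals $\alpha^{i-1}-\dbar(\chi_iu^i)$ on $\Omega\cap B_{i-1}$, and vanishes near $\supp\zeta_i$. So it is closed on $\Omega\cap B_i$. Since $B_N$ is a neighborhood of $\overline{\Omega}\cap\overline{B}$, the form $\alpha^N$ is closed on $\Omega\cap U$ for a ball $U$ slightly larger than $B$. We may assume that $T(m,k)$ holds throughout $U$. By Proposition~\ref{prop-solve}, $\alpha^N=\dbar u$ on $\Omega\cap B$ with $u\in W^k(\Omega\cap B)$. Then $u+\sum\chi_iu^i$ solves the original equation, and (a) follows from the open mapping theorem.

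For $m=k$, the integrability condition in $B$ implies (c) by Lemma~\ref{lem-adj}. The converse follows from Proposition~\ref{prop-solve} and Theorem~\ref{thm-main}, applied with $D=B$. Finally, \eqref{eq-range} follows from Lemma~\ref{lem-tube}(1). This proves Theorem~\ref{thm-global}.

\subsection{Proof of Corollary~\ref{cor-cone}}
Take $f=e^P$ and $g=1$. By Euler's identity, $\{\re P=0\}$ meets the unit sphere transversally. So Theorem~\ref{thm-global} applies, and the origin is the only singular point. The part of the sphere where $\re P<0$ is smoothly bounded. It is connected, since it fibers over an interval with the connected Milnor fiber of $P$ as fiber (see \cite{milnor}). The truncated cone $\Omega_P$ over it is therefore a uniform domain, and so an extension domain by \cite{jones}.

On a shell $\{r\leq|z|\leq2r\}$ we have $|dP|\approx r^{d-1}$. The part of the tube $X\cap\{|P-it|<\eps\}$ in this shell has volume at most $C\eps^2r^{2n-2d}$, by scaling, and on it $\delta\leq C\eps r^{1-d}$, by Lemma~\ref{lem-weier}. On $\{|z|\leq\eps^{1/d}\}$ we use $\delta\leq|z|$. With $\nu=n-1-m(d-1)$, the integral in \eqref{eq-tubeP} is thus, for small $\eps$, at most
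\[ C\eps^{2m}\sum_{\substack{r\text{ dyadic}\\ \eps^{1/d}\leq r\leq1}}r^{2\nu}\ \leq\ C\begin{cases}\eps^{2m}&\text{if }\nu>0,\\ \eps^{2(m+n-1)/d}&\text{if }\nu<0.\end{cases} \]
So $T(m,k)$ holds for the stated value of $m$ in each of the three cases. In the third case this value is least by \eqref{eq-range}. In the second case $m=k$ is excluded, because $|dP|^{-k}\approx|z|^{1-n}$ is not square integrable on $\{P=0\}$.

If $d\geq n$, then $T(1,1)$ fails at $0$. By \eqref{eq-test2}, there are functions $v_j$ on the annulus, each a multiple of some $\chi h$, with $\norm{v_j}=1$ and $\dbar v_j\to0$ in $L^2$. They vanish for $|z|>1$. If the range were closed, there would be holomorphic functions $F_j$ on the annulus with $v_j-F_j\to0$ in $L^2$. The annulus is connected, so each $F_j$ extends to $\{|z|<2\}$ by Hartogs' theorem. Since $F_j\to0$ in $L^2(\{1<|z|<2\})$, the maximum principle gives $F_j\to0$ in $L^2(\{|z|<2\})$. This contradicts $\norm{v_j}=1$.

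\bigskip
\noindent{\bf Remarks:} We have not shown that the canonical solution on $\Omega$ satisfies these estimates, and on $\h$ it does not, by the irregularity of the Bergman projection proved in \cite{cs}. The negative results above apply to every solution.

Three questions are left open. The first is the criterion for estimates without loss when the pencil is not transversal or a leaf is not reduced. The second is the exact loss at non-isolated singularities. The third is whether the estimates of Theorem~\ref{thm-main} hold up to a sphere which meets the singular set of a leaf.

\end{document}
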